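# Directed TSP: A 4-Approximation for Unweighted Digraphs and the Limits of Structural Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Directed Traveling Salesman Problem (DTSP) asks for a lightest closed walk through all vertices of a digraph. We give a polynomial-time 4-approximation for unweighted and vertex-weighted digraphs, relative to the standard linear relaxation. The best previous ratio was $3+2\sqrt2+\varepsilon\approx5.83$. After solving the relaxation, the algorithm needs only shortest paths and one minimum-cost circulation.

For arbitrary arc weights, we give a $(1+\varepsilon)$-approximation in time $f(t,\varepsilon)\,n^{O(1)}$ on digraphs of treewidth $t$.

We also answer several questions of Blažej et al. [ISAAC 2025] about exact algorithms. DTSP is W[1]-hard parameterized by the distance to disjoint paths, and hence by the feedback vertex number. It is W[1]-hard parameterized by pathwidth at maximum degree 3. It is polynomial if deleting one vertex makes the digraph acyclic, but NP-hard if deleting two arcs does.

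## 1 Introduction

In DTSP, also known as Asymmetric TSP, we are given a digraph with positive integer arc weights. We look for a closed walk of minimum weight that visits all vertices, with repetitions allowed. In Directed Subset TSP only a given set of *waypoints* must be visited. The Directed Waypoint Routing Problem (DWRP) further bounds the number of times each arc may be used.

We begin with what is known about approximation. An instance is *vertex-weighted* if all arcs with the same head have the same weight. This includes unweighted digraphs, for which the problem is called Asymmetric Graph TSP. Svensson [17] obtained the first constant ratio for vertex-weighted instances, namely $27+\varepsilon$. His method underlies the constant-factor algorithms for general weights [18, 19, 20, 9].

The best published ratios are $3+2\sqrt2+\varepsilon$ for unweighted digraphs, due to Vygen [20], and about $12.27$ in general, due to Hajiaghayi and Yun [9]. The standard relaxation has integrality gap at least 2 already for unweighted digraphs [12].

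On the exact side, Marx, Salmasi, and Sidiropoulos [15] showed that DTSP is W[1]-hard parameterized by pathwidth. Blažej, Feldmann, Fioravantes, Rzążewski, and Suchý [4] gave an $n^{O(t)}$ algorithm for treewidth $t$, and fixed-parameter algorithms for the feedback edge number and vertex integrity. They asked about the feedback vertex number, the distance to disjoint paths, treewidth combined with maximum degree, and directed width measures. For the last of these, they left open even digraphs that become acyclic after deleting one vertex or one arc.

**Our Contribution.** Let $\mathrm{LP}$ be the value of the standard relaxation, and let $w(v)$ be the largest weight of an arc entering $v$. Our main result is the following.

**Theorem 1.** *Given a strongly connected digraph, a tour of weight at most $\mathrm{LP}+3\sum_v w(v)$ can be found in polynomial time. For vertex-weighted instances, and in particular for unweighted ones, its weight is at most $4\cdot\mathrm{LP}$.*

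So the integrality gap for unweighted digraphs lies between 2 and 4. We do not close this range, and for arbitrary arc weights the theorem gives only the additive bound.

The algorithm preserves the number of visits to a depot. It therefore also handles paths, with any prescribed number of salesmen.

**Corollary 2.** *Given an unweighted digraph, distinct vertices $s,t$, and an integer $k\ge1$, consider the problem of covering all vertices by exactly $k$ walks from $s$ to $t$ of minimum total length. This problem has a polynomial-time 4-approximation relative to its standard relaxation.*

The previous ratio was $5+2\sqrt2+\varepsilon$, due to Christalla and Traub [7]. For $k=1$, Li [14] gives $3+2\sqrt2+\varepsilon$.

Next, we show that the hardness for treewidth disappears once a small error is allowed.

**Theorem 3.** *Given $\varepsilon>0$ and a feasible instance of DWRP of treewidth $t$ with capacities $\kappa$, one can find in time $f(t,\varepsilon)\,n^{O(1)}$ a closed walk through all waypoints that has weight at most $(1+\varepsilon)\mathrm{OPT}$ and uses each arc $e$ at most $\lceil(1+\varepsilon)\kappa(e)\rceil$ times. In particular, DTSP and Directed Subset TSP have $(1+\varepsilon)$-approximations with this running time.*

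Our last two theorems answer the questions of [4] listed above.

**Theorem 4.** *DTSP is W[1]-hard*

*(a) parameterized by the distance to disjoint paths, even with unit weights;*

*(b) parameterized by pathwidth, even with maximum degree 3 and polynomially bounded weights.*

**Theorem 5.** *DWRP is solvable in polynomial time on digraphs that become acyclic after deleting one vertex. DTSP is NP-hard on unweighted digraphs that become acyclic after deleting two arcs.*

Directed treewidth, DAG-width, Kelly-width, directed pathwidth, and cycle rank are all bounded in terms of the directed feedback vertex number. Hence DTSP is NP-hard for constant values of each of them. In contrast, Hamiltonian Cycle is polynomial on digraphs of bounded directed treewidth [11].

**Further Related Work.** Theorem 1 uses a device of Svensson [17]. One unit of flow entering a strongly connected set is sent through an auxiliary vertex, and the imbalance left after rounding is repaired by a path inside the set. Svensson applies this to one partition at a time, inside an iterative merging procedure. Paying for passages through a set with a heavy path in that set is an idea from [18, 19]. Our contribution is to fix all the nested sets in advance and serve them with a single circulation, which removes the merging procedure.

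Theorem 3 combines rounded dynamic programming on shallow tree decompositions, due to Lampis [13], with the use of Hoffman's theorem on nearly balanced multigraphs, as in Asadpour et al. [1]. Theorem 4 follows [15] in using gadgets that select one flow from a list. Theorem 5 uses permutation branching programs [2] and Bennett's trick of undoing a computation [3].

## 2 Notations, Preliminaries, and Basic Observations

Digraphs $G=(V,E)$ have no loops or parallel arcs, and $n=|V|\ge2$. Treewidth, pathwidth, degree, and distance to a graph class refer to the underlying undirected graph. See [8] for parameterized complexity and tree decompositions.

For $U\subseteq V$, let $\delta^+(U)$ and $\delta^-(U)$ be the sets of arcs leaving and entering $U$. For $x\in\mathbb R_{\ge0}^E$ and weights $\omega$, write $x(F)=\sum_{e\in F}x(e)$ and $\omega(x)=\sum_e\omega(e)x(e)$. The vector $x$ is a *circulation* if $x(\delta^-(v))=x(\delta^+(v))$ for every vertex $v$. This common value is the *throughput* of $v$.

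**Variants of the Problem.**

> **DWRP.** *Input:* A digraph $G$, waypoints $W\subseteq V$ with $|W|\ge2$, weights $\omega\colon E\to\mathbb N$, and capacities $\kappa\colon E\to\mathbb N$.
> *Task:* Find a lightest closed walk that visits all of $W$ and uses each arc $e$ at most $\kappa(e)$ times.

Directed Subset TSP is the case without capacities. DTSP is the case where moreover $W=V$, and its solutions are called *tours*. By Euler's theorem, closed walks correspond to integral circulations with connected support, and we identify the two. The standard relaxation is

$$\mathrm{LP}=\min\{\omega(x): x\text{ is a circulation and }x(\delta^-(S))\ge1\text{ for all }\emptyset\ne S\subsetneq V\}.$$

It can be solved in polynomial time.

**Basic Observations.** We use the following known facts.

**Proposition 6** (see [16]).

*(a) Consider a network with nonnegative weights and integral lower and upper bounds on arcs and throughputs. If a circulation $x$ obeys the bounds, then an integral one of weight at most $\omega(x)$ does too, and it can be found in polynomial time.*

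*(b) (Hoffman.) For $0\le l\le u$, there is a circulation $y$ with $l\le y\le u$ if and only if $l(\delta^-(U))\le u(\delta^+(U))$ for all $U\subseteq V$.*

**Proposition 7** ([5, 6]). *For a graph of treewidth $t$, a rooted binary tree decomposition of width at most $3t+2$ and depth $O(\log n)$ can be computed in time $f(t)\,n^{O(1)}$.*

**Proposition 8** ([4]). *An optimal solution to DWRP visits each vertex at most $|W|$ times.*

## 3 Vertex-Weighted DTSP Has a 4-Approximation

Both Theorem 1 and Corollary 2 follow from one rounding lemma.

**Lemma 9.** *Let $G$ be a digraph with nonnegative weights, let $r\in V$, and let $x$ be a rational circulation with $x(\delta^-(S))\ge1$ for every nonempty $S\subseteq V\setminus\{r\}$. In polynomial time we can find vertex-disjoint paths $P_1,\dots,P_m$ that partition $V\setminus\{r\}$, and a tour of weight at most*

$$\omega(x)+3\sum_{i=1}^m\omega(P_i)$$

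*that visits $r$ either $\lfloor x(\delta^-(r))\rfloor$ or $\lceil x(\delta^-(r))\rceil$ times.*

*Proof.* We first choose the paths. We then round $x$ in a network that attaches each path to $r$ or to an earlier path.

**Choosing the Paths.** Put $A_0=\{r\}$. While $A_{i-1}\ne V$, do the following.

1. Let $K_i$ be the first strong component of $G-A_{i-1}$ in a topological order. Every arc entering $K_i$ has its tail in $A_{i-1}$.
2. Choose $u_i,v_i\in K_i$ so that the distance from $u_i$ to $v_i$ in $G[K_i]$ is as large as possible. Let $P_i$ be a shortest $u_i$–$v_i$ path in $G[K_i]$. It may be a single vertex.
3. Put $A_i=A_{i-1}\cup V(P_i)$.

The process ends after $m<n$ steps, and the paths partition $V\setminus\{r\}$. The sets $K_i$ need not be disjoint. By the choice of $u_i$ and $v_i$,

$$\operatorname{dist}_{G[K_i]}(a,b)\le\omega(P_i)\qquad\text{for all }a,b\in K_i.\tag{1}$$

Let $\theta(r)=0$, and let $\theta(v)=i$ for $v\in V(P_i)$.

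**The Network.** Each vertex $v$ has copies $v^1,\dots,v^{m+1}$, and each $i\in[m]$ has a *gate* $o_i$. There are three kinds of arcs.

- For each $(p,v)\in E$, there is a *real arc* from $p^{m+1}$ to $v^{\theta(p)+1}$, of weight $\omega(p,v)$.
- For each $v\in V$ and $i\in[m]$, there is a *chain arc* from $v^i$ to $v^{i+1}$, of weight 0.
- For each $i\in[m]$ and $v\in K_i$, there are *gate arcs* from $v^i$ to $o_i$ and from $o_i$ to $v^{i+1}$, of weight 0.

Each gate must have throughput exactly 1. The throughput of $r^{m+1}$ must lie between $\lfloor x(\delta^-(r))\rfloor$ and $\lceil x(\delta^-(r))\rceil$.

**Claim 10.** *The network has a feasible circulation of weight $\omega(x)$.*

*Proof of the claim.* For $i\in[m+1]$, let $h_i(v)$ be the total $x$-value of the arcs from $A_{i-1}$ to $v$, and put $h_0(v)=0$. All arcs entering $K_i$ come from $A_{i-1}$, and $K_i$ is disjoint from $A_{i-1}$. Hence

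$$H_i:=\sum_{v\in K_i}h_i(v)=x(\delta^-(K_i))\ge1\qquad\text{for }i\in[m].$$

Put $g_i(v)=h_i(v)/H_i$ for $v\in K_i$, and $g_i(v)=0$ otherwise. Then $0\le g_i(v)\le h_i(v)$ and $\sum_v g_i(v)=1$.

Send $x(e)$ along the real arc of each $e\in E$. Send $g_i(v)$ along $v^i\to o_i\to v^{i+1}$, and send $h_i(v)-g_i(v)$ along the chain arc $v^i\to v^{i+1}$.

The copy $v^i$ receives $h_{i-1}(v)$ from the chain arc and gate arc before it. It receives $h_i(v)-h_{i-1}(v)$ from real arcs. Its inflow is therefore $h_i(v)$. For $i\le m$ this is also its outflow. For $i=m+1$, the inflow is $x(\delta^-(v))$ and the outflow is $x(\delta^+(v))$, and these are equal. Each gate has throughput 1, and $r^{m+1}$ has throughput $x(\delta^-(r))$. ◁

**The Tour.** By Proposition 6(a), we find a feasible integral circulation of weight at most $\omega(x)$. Let $z\in\mathbb Z_{\ge0}^E$ be its values on the real arcs. The unit passing through $o_i$ comes from a copy $a_i^i$ and goes to a copy $b_i^{i+1}$, for some $a_i,b_i\in K_i$.

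Let $Q_i$ be the walk in $G[K_i]$ that follows a shortest path from $a_i$ to $u_i$, then $P_i$, then a shortest path from $v_i$ to $b_i$. By (1), $\omega(Q_i)\le3\,\omega(P_i)$. Let $F$ be the sum of $z$ and the arc multisets of $Q_1,\dots,Q_m$. Then $\omega(F)\le\omega(x)+3\sum_i\omega(P_i)$.

**Claim 11.** *$F$ is a tour.*

*Proof of the claim.* Adding up flow conservation over all copies of a vertex $v$ gives

$$z(\delta^-(v))+|\{i:b_i=v\}|=z(\delta^+(v))+|\{i:a_i=v\}|.$$

Each $Q_i$ runs from $a_i$ to $b_i$, so $F$ is a circulation.

We show by induction on $i$ that every vertex of $Q_i$ is reachable from $r$ in $F$. It suffices to reach $a_i$. The copy $a_i^i$ has positive inflow. Follow chain arcs with positive flow backwards from it for as long as possible. We stop at a copy $a_i^j$, with $j\le i$, that receives flow from a real arc or from the gate $o_{j-1}$.

- If it receives flow from a real arc, then $z(p,a_i)\ge1$ for a vertex $p$ with $\theta(p)=j-1<i$. Either $p=r$, or $p$ lies on $P_{j-1}$ and hence on $Q_{j-1}$.
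- If it receives flow from $o_{j-1}$, then $a_i=b_{j-1}$, which lies on $Q_{j-1}$.

In both cases $a_i$ is reachable by the induction hypothesis. The walks $Q_i$ cover $V\setminus\{r\}$, so the support of $F$ is connected and spanning. ◁

No set $K_i$ contains $r$. So the walks $Q_i$ avoid $r$, and the number of visits to $r$ is the throughput of $r^{m+1}$. ∎

*Proof of Theorem 1.* Apply Lemma 9 to an optimal solution $x$ of the relaxation and any vertex $r$. The paths are vertex-disjoint, so $\sum_i\omega(P_i)\le\sum_v w(v)$. If the instance is vertex-weighted, then

$$\mathrm{LP}=\sum_v w(v)\,x(\delta^-(v))\ge\sum_v w(v).\qquad∎$$

*Proof of Corollary 2.* The relaxation asks for a lightest nonnegative $s$–$t$ flow $x$ of value $k$ with $x(\delta^-(S))\ge1$ for all nonempty $S\subseteq V\setminus\{s\}$. Its value $\omega(x)$ is at least $n-1$.

Add a vertex $r$ and arcs $(t,r)$ and $(r,s)$, each of weight 0 and carrying flow $k$. The resulting circulation satisfies the hypothesis of Lemma 9. The paths $P_i$ have $n-m\le n-1$ arcs in total, so the tour has weight at most $4\,\omega(x)$. It visits $r$ exactly $k$ times. Deleting $r$ cuts it into the required $k$ walks. ∎

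## 4 DWRP Has an Approximation Scheme Parameterized by Treewidth

Exact dynamic programming stores the flow imbalance at each vertex of a bag, which takes $n^{O(t)}$ states. Rounding these numbers vertex by vertex is not safe, because a small local error can be expensive to repair. We instead round the slack in Hoffman's condition.

*Proof of Theorem 3.* Assume $\varepsilon\le1$, and let $\eta=1/\lceil3/\varepsilon\rceil$. Fix a waypoint $r$.

**The Decomposition.** Take the decomposition from Proposition 7, add $r$ to every bag, and make it nice. The leaves and the root have bag $\{r\}$. Every other step introduces a vertex, introduces an arc, forgets a vertex, or joins two children with equal bags. Each arc is introduced exactly once. Bags have size at most $3t+4$, and the height is $h=O(t^2\log n)$.

For a node $q$, let $\beta(q)$ be its bag, and let $V_q$ and $E_q$ be the vertices and arcs occurring in its subtree. Every arc incident with $V_q\setminus\beta(q)$ belongs to $E_q$.

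**Partial Solutions.** A *partial solution* at $q$ is a function $z\colon E_q\to\{0,\dots,n\}$ with $z\le\kappa$. It need not be balanced anywhere. Its *components* are those of the undirected graph on $V_q$ formed by its support.

We call $z$ *admissible* if every component containing a waypoint meets $\beta(q)$. Its *pattern* is the partition of $\beta(q)$ into components, with a mark on each part whose component contains a waypoint.

For $0\le\mu\le1$ and $S\subseteq\beta(q)$, define the *slack*

$$\varphi^\mu_z(S)=\min\bigl\{(1+\mu)\,z(\delta^+(U))-(1-\mu)\,z(\delta^-(U)):\ U\subseteq V_q,\ U\cap\beta(q)=S\bigr\},$$

where only arcs of $E_q$ are counted. It is nondecreasing in $\mu$. At a leaf it is zero. Otherwise, let $z'$ and $z''$ be the restrictions of $z$ to the children. The slack satisfies the following recurrences.

- When a vertex $v$ is introduced, $\varphi^\mu_z(S)=\varphi^\mu_{z'}(S\setminus\{v\})$.
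- When an arc $e$ is introduced, $\varphi^\mu_z(S)$ is $\varphi^\mu_{z'}(S)$ plus a term. The term is $(1+\mu)z(e)$ if $e$ leaves $S$, is $-(1-\mu)z(e)$ if $e$ enters $S$, and is 0 otherwise.
- When $v$ is forgotten, $\varphi^\mu_z(S)=\min\{\varphi^\mu_{z'}(S),\varphi^\mu_{z'}(S\cup\{v\})\}$.
- At a join, $\varphi^\mu_z(S)=\varphi^\mu_{z'}(S)+\varphi^\mu_{z''}(S)$.

Each right-hand side is nondecreasing in $\mu$ and in the slacks of the children. If the restrictions are admissible, then their patterns, together with $z(e)$ for an introduced arc, determine whether $z$ is admissible and what its pattern is.

**The Algorithm.** Let $\gamma=\eta/(2h)$. For a real number $a$, let $[a]$ be the largest element of $\{0\}\cup\{\pm(1+\gamma)^j:j\in\mathbb Z\}$ that is at most $a$. This rounding is monotone, and

$$a-\gamma|a|\le[a]\le a.$$

The *signature* of $z$ consists of its pattern and the numbers $[\varphi^\eta_z(S)]$ for all $S\subseteq\beta(q)$.

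We compute a list $L_q$ for each node, from the leaves upwards. At a leaf, the only candidate is the empty function. At any other node, the candidates are obtained by taking one entry from the list of each child, and any permitted value for an introduced arc. We discard inadmissible candidates and keep one lightest candidate for each signature.

Let $z^*$ be an optimal solution and $z^*_q$ its restriction to $E_q$. By Proposition 8, $z^*_q$ is a partial solution. It is admissible, because $z^*$ connects every waypoint to $r\in\beta(q)$.

**Claim 12.** *If $q$ has height $j$, then $L_q$ contains some $z$ that has the same pattern as $z^*_q$ and satisfies*

$$\omega(z)\le\omega(z^*_q)\qquad\text{and}\qquad\varphi^\eta_z(S)\ge\varphi^{\eta-2\gamma j}_{z^*_q}(S)\ \text{ for all }S\subseteq\beta(q).$$

*Proof of the claim.* The function $z^*_q$ is balanced at every vertex of $V_q\setminus\beta(q)$. So its net flow out of $U$ depends only on $S=U\cap\beta(q)$. Call this net flow $b(S)$. Let $\lambda(S)$ be the minimum of $z^*_q(\delta^+(U))+z^*_q(\delta^-(U))$ over the same sets $U$. Then

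$$\varphi^\mu_{z^*_q}(S)=b(S)+\mu\lambda(S)\qquad\text{and}\qquad|b(S)|\le\lambda(S).\tag{2}$$

We use induction on $j$. The claim is trivial at a leaf. Otherwise put $\mu=\eta-2\gamma(j-1)$, so that $0\le\mu\le\eta$.

Form a candidate $\tilde z$ from the entries that the induction hypothesis provides at the children, using the value $z^*(e)$ for an introduced arc $e$. This candidate is admissible, has the pattern of $z^*_q$, and has weight at most $\omega(z^*_q)$. By the recurrences and monotonicity,

$$\varphi^\eta_{\tilde z}(S)\ge\tau(S):=b(S)+\mu\lambda(S).$$

The list $L_q$ contains an entry $z$ with the signature of $\tilde z$ and no larger weight. Since $|\tau(S)|\le2\lambda(S)$ by (2),

$$\varphi^\eta_z(S)\ge[\varphi^\eta_z(S)]=[\varphi^\eta_{\tilde z}(S)]\ge[\tau(S)]\ge b(S)+(\mu-2\gamma)\lambda(S).$$

By (2), this is the required inequality. ◁

**Restoring the Balance.** At the root, $b(S)=0$ and $\eta-2\gamma h=0$. By Claim 12, the root list contains an entry of weight at most $\mathrm{OPT}$ whose slacks $\varphi^\eta$ are all nonnegative. Let $z$ be the lightest entry with nonnegative slacks. For every $U\subseteq V$ we have

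$$z(\delta^-(U))\le\frac{1+\eta}{1-\eta}\,z(\delta^+(U))\le(1+\varepsilon)\,z(\delta^+(U)).$$

By Proposition 6(b), there is a circulation between $z$ and $(1+\varepsilon)z$. By Proposition 6(a), we can then find an integral circulation $y$ with

$$z\le y\le\lceil(1+\varepsilon)z\rceil\qquad\text{and}\qquad\omega(y)\le(1+\varepsilon)\,\omega(z).$$

Since $z$ is admissible, the component of $y$ containing $r$ contains all waypoints. We return this component.

**Time Complexity.** Every slack $\varphi^\eta_z(S)$ is an integer multiple of $\eta$ and has absolute value at most $2n^3$. So it has $O(\gamma^{-1}\log(n/\eta))$ possible rounded values. The number of signatures at a node is therefore at most $g(t,\varepsilon)(\log n)^{2^{3t+5}}$ for some function $g$. This is at most $g'(t,\varepsilon)\cdot n$ for a suitable $g'$. Each candidate is processed using the recurrences, and the running time follows. ∎

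## 5 W[1]-hardness with Respect to Distance to Disjoint Paths

We reduce from Unary Bin Packing. Its input consists of items with positive integer sizes given in unary, and $k\ge2$ bins of capacity $B$. The question is whether the items fit into the bins. The problem is W[1]-hard parameterized by $k$ [10]. We may assume that $B$ is at most the total size. By adding items of size 1, we may further assume that the total size is exactly $kB$.

*Proof of Theorem 4.*

**The Construction.** Let $X=\{o,h_1,\dots,h_k\}$ be a set of new vertices. Put $N_1=N_k=B$, and $N_i=B+kB$ for $1<i<k$. For each $i\in[k]$, add $N_i$ *feeders*. Each such feeder $f$ has arcs $(o,f)$ and $(f,h_i)$.

For an item of size $s$, build a row of *stations*. The row has $k$ *selectors*, numbered from left to right. Between selectors $i$ and $i+1$ there are $s$ *links* of type $i$. Between any two consecutive stations we place one *collector*. The arcs are as follows.

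- A collector is a single vertex with an arc to $o$.
- A selector is a single vertex with an arc from $o$, an arc to $o$, and an arc to each adjacent collector.
- A link of type $i$ consists of vertices $\ell$ and $\rho$, joined in both directions. The vertex $\ell$ has an arc from $h_{i+1}$ and an arc to the collector on the left. The vertex $\rho$ has an arc from $h_i$ and an arc to the collector on the right.

All weights are 1. There are $p=(k-1)kB$ links and equally many feeders. Let $q$ be the number of selectors, and set the budget to

$$b=|V\setminus X|+2p+q.$$

After deleting the $k+1$ vertices of $X$, each row becomes a path and each feeder becomes isolated.

**The Instances Are Equivalent.** The length of a closed walk is its number of vertex visits. Each visit to a feeder or selector is preceded by its own visit to $o$. Each visit to a feeder is also followed by a visit to some $h_i$. Hence every tour has length at least $b$, with equality exactly when every vertex outside $X$ is visited once.

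Consider a tour of length $b$. It visits $h_i$ exactly $N_i$ times, so it enters links exactly $p$ times. Thus each link is entered once, and both its vertices are visited during that passage. A link of type $i$ is therefore either entered from $h_{i+1}$ and left to the right, or entered from $h_i$ and left to the left.

Each collector is entered once, from an adjacent station. A row has one more station than it has collectors. So exactly one station of the row is not followed by a collector. It must be a selector, say selector $c$. Working inwards from the two ends of the row, all stations before selector $c$ are left to the right, and all stations after it are left to the left.

It follows that the row of an item of size $s$ is entered $s$ times from each of $h_2,\dots,h_{k-1}$, and another $s$ times from $h_c$. Put the item into bin $c$. Summing over all items and comparing with $N_i$ shows that every bin has load exactly $B$.

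Conversely, take a packing. Every bin has load exactly $B$. In the row of an item packed into bin $c$, return from selector $c$ directly to $o$, and route the other stations as just described. This needs exactly $N_i$ passages through $h_i$, so each passage can use its own feeder. All the resulting closed walks pass through $o$, and together they form a tour of length $b$. This proves (a).

**Reducing the Degree.** Order $V\setminus X$ as $v_1,\dots,v_N$ so that every arc of $G-X$ joins consecutive vertices. Replace each $a\in X$ by a bidirected path $a_1,\dots,a_N$ whose arcs have weight 1. An arc between $a$ and $v_j$ now joins $a_j$ and $v_j$. No original arc has both ends in $X$. Give all original arcs weight $M=(b+2k+2)N+1$.

The new graph has maximum degree 3. The bags $\{v_j,v_{j+1}\}\cup\{a_j,a_{j+1}:a\in X\}$ form a path decomposition of width $2k+3$.

A tour of length $b$ in $G$ extends to the new graph. We use fewer than $N$ new arcs for each visit to $X$, and fewer than $2N$ to sweep each new path. The extended tour has weight less than $(b+1)M$.

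Conversely, a tour of weight less than $(b+1)M$ uses at most $b$ original arcs, counted with multiplicity. Contracting the new paths turns it into a tour of $G$ of length at most $b$. This proves (b). ∎

## 6 NP-hardness with Two Feedback Arcs

*Proof of Theorem 5.* Suppose first that $G-r$ is acyclic. Use Proposition 6(a) to find a lightest integral circulation that respects the capacities and has throughput at least 1 at every waypoint. Every solution to DWRP is such a circulation. Conversely, such a circulation decomposes into cycles, and all of them contain $r$. So its support is connected, and it is a solution.

For the hardness, we reduce from 3-SAT. Let $\Phi$ be a formula with clauses $C_1,\dots,C_m$.

**Swap Programs.** A *program* is a sequence of swaps, each acting on two *wires*. A swap is either unconditional, or is executed exactly when a specified variable is true. A swap conditional on a negated variable is simulated by an unconditional swap followed by the swap conditional on that variable. We follow a token that starts on wire 0.

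**Claim 13.** *In polynomial time we can build a program that returns the token to wire 0 exactly under the assignments that do not satisfy $\Phi$.*

*Proof of the claim.* Use wires $0,1,\dots,m$, a wire $*$, and three private wires for each clause. For $j=1,\dots,m$ in turn, let $C_j=\ell_1\vee\ell_2\vee\ell_3$ have private wires $a_1,a_2,a_3$. Append the following swaps.

1. For $i=1,2,3$, swap wires $j-1$ and $a_i$ if $\ell_i$ is true.
2. For $i=3,2,1$, swap wires $j$ and $a_i$ if $\ell_i$ is true.

Call the resulting sequence $\Pi$.

Suppose the token is on wire $j-1$ when clause $j$ is reached. If $\ell_i$ is the first true literal, the token moves to $a_i$ and then to wire $j$, and no remaining swap of this clause moves it. If no literal is true, the token stays on wire $j-1$ until the end of $\Pi$.

The full program is $\Pi$, then an unconditional swap of wires $m$ and $*$, then $\Pi$ in reverse order. Under a satisfying assignment the token ends on wire $*$. Under any other assignment the middle swap does not move it, and the reversed sequence returns it to wire 0. ◁

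**The Acyclic Part.** We turn the program into an acyclic digraph $D$. Each wire has a *current vertex*, which is initially a new vertex. An unconditional swap exchanges the current vertices of its two wires.

A swap conditional on a variable $\xi$ creates one *piece* for each of its two wires. If $w$ is the current vertex of a wire, its piece has new vertices $w',y,z,\sigma,\sigma',\tau,\tau'$. The vertex $w'$ becomes the current vertex of that wire.

Let $\bar z$ be the vertex $z$ of the other piece of the same swap. Order all pieces belonging to $\xi$ cyclically, and let $\sigma^+$ be the vertex $\sigma$ of the next piece. The piece has the following ten arcs, labeled $0,1,0,1,\dots$ in this order:

$$(\sigma,z),\ (w,z),\ (w,y),\ (\sigma',y),\ (\sigma',\tau),\ (y,\tau),\ (y,w'),\ (\bar z,w'),\ (\bar z,\tau'),\ (\sigma^+,\tau').$$

The vertices $\sigma,\sigma'$ are sources and the vertices $\tau,\tau'$ are sinks. All arcs between the remaining vertices go forward in the order of the program. So $D$ is acyclic.

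A *routing* is a set of arcs of $D$ with exactly one arc leaving each non-sink and exactly one arc entering each non-source. A routing partitions $D$ into paths from sources to sinks.

**Claim 14.** *Routings correspond to truth assignments of the variables of $\Phi$. The path of a routing that begins at the initial vertex of wire 0 follows the token.*

*Proof of the claim.* Concatenate the arc lists of the pieces of $\xi$ into one cyclic sequence. Any two consecutive arcs are either the only two arcs entering some vertex or the only two arcs leaving some vertex. Every in-degree and out-degree condition of a routing arises in this way.

Hence an arc set is a routing exactly when, for each variable, it consists of all the arcs labeled 0 or of all the arcs labeled 1. We read this label as the value of the variable.

With label 0, the path from $w$ goes through $y$ to the new current vertex of the same wire. With label 1, it goes through $z$ to the new current vertex of the other wire. ◁

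**The Instance.** Let $s$ and $t$ be the initial and final current vertices of wire 0. Let $\nu$ be the number of sources of $D$, which equals the number of sinks. Obtain $G$ from $D$ by adding vertices $c_1,d_1,c_2,d_2$ and the following arcs:

- the arcs $(c_1,d_1)$ and $(c_2,d_2)$;
- the arcs $(d_1,s)$ and $(t,c_1)$;
- an arc from $d_2$ to every source other than $s$;
- an arc to $c_2$ from every sink other than $t$.

All weights are 1. Deleting $(c_1,d_1)$ and $(c_2,d_2)$ makes $G$ acyclic. Set the budget to $b=|V(D)|+2\nu$.

**The Instances Are Equivalent.** Each visit to a source of $D$ is preceded by visits to $c_i$ and $d_i$ for some $i$. So a tour of length at most $b$ visits every vertex of $D$ exactly once, and its arcs in $D$ form a routing.

Every routing extends in exactly one way to a circulation of $G$ that visits each vertex of $D$ once. This circulation has weight $b$. If the path from $s$ ends at $t$, then this path together with $c_1$ and $d_1$ forms a separate component. Otherwise the path ends at a sink joined to $c_2$. In that case the support is connected, because every other path starts at an out-neighbor of $d_2$.

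Thus a tour of length at most $b$ exists exactly when some routing does not lead from $s$ to $t$. By Claims 13 and 14, this happens exactly when $\Phi$ is satisfiable. ∎

## 7 Conclusions and Open Problems

For unweighted digraphs, a single rounding of the standard relaxation gives a 4-approximation. The main remaining question is whether the factor can be lowered to 2. In Lemma 9, one copy of $\sum_i\omega(P_i)$ pays for the paths, and two more pay for joining them to the gates. If each $P_i$ could be chosen to run from $a_i$ to $b_i$, those two copies would disappear and the bound would be tight. The obstacle is that $a_i$ and $b_i$ are known only after the rounding, while the later gates depend on $P_i$.

For treewidth, Theorem 4 shows that the running time in Theorem 3 cannot be made polynomial in $1/\varepsilon$ unless FPT = W[1]. Our signatures have exponentially many coordinates in $t$, and we ask whether polynomially many suffice.

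Theorem 5 rules out exact polynomial algorithms for the standard directed width measures unless P = NP. Its reduction produces only a small additive gap, so it does not exclude an approximation scheme for bounded directed feedback vertex number. The questions of [4] on treedepth and the distance to stars are not addressed here.
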